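\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fs}{f_\star}
\newcommand{\as}{\alpha_\star}
\newcommand{\eones}{E^{\mathrm{1D}}_\star}
\newcommand{\ecorr}{E_{\mathrm{corr}}}
\newcommand{\ecorn}{E_{\mathrm{corner},\beta}}
\newcommand{\exl}{\OO(\ell^{-\infty})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

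\begin{document}

\title[Second Order Energy of Almost Flat Corners]{The Second Order Energy of Almost Flat Corners\\ in Surface Superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the surface superconductivity regime, each corner of the sample contributes a term of order one to the Ginzburg-Landau energy. Correggi and Giacomelli conjectured that this term is linear in the opening angle $\pi-\delta$, and proved it up to an error $\OO(\delta^{4/3}|\log\delta|)$. We show that the deviation from linearity is $-Q\delta^2+o(\delta^2)$, give a formula for $Q$, and prove that $Q>0$ in the whole regime. The optimal error is therefore $\OO(\delta^2)$, and the conjecture fails for every value of the applied field, at convex and concave corners alike. We also prove that the curvature correction to the energy is positive, as conjectured by Correggi and Rougerie.
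\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A type-II superconductor in an increasing magnetic field becomes normal in the bulk before it does so at the surface. In the intermediate regime the Cooper pairs occupy a thin boundary layer, whose energy is proportional to the perimeter to leading order. The shape of the sample enters at the next order, through the curvature and the corners. This paper compares these two effects.

\subsection{Ginzburg-Landau theory}
For a long wire of cross section $\Omega\subset\R^2$ in a parallel field of strength $\eps^{-2}$, the Ginzburg-Landau (GL) energy can be written as
\begin{equation}\label{eq:GL}
\int_\Omega\dd\mathbf r\,\Big\{\big|\big(\nabla+i\eps^{-2}\mathbf A\big)\psi\big|^2-\frac{1}{2b\eps^2}\big(2|\psi|^2-|\psi|^4\big)\Big\}+\frac1{\eps^4}\int_{\R^2}\dd\mathbf r\,|\mathrm{curl}\,\mathbf A-1|^2 .
\end{equation}
Here $\psi$ is the order parameter, $\mathbf A$ is the magnetic potential, and $b$ is the applied field in units of the second critical field. We write $E^{\mathrm{GL}}_\eps$ for the minimum of \eqref{eq:GL}. Surface superconductivity corresponds to $\eps\to0$ with
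\begin{equation}\label{eq:b}
1<b<\Theta_0^{-1}.
\end{equation}
The de Gennes constant $\Theta_0$ is the infimum over $\alpha\in\R$ of the lowest Neumann eigenvalue of $-\partial_t^2+(t+\alpha)^2$ on $\R^+$ \cite{FH}. It satisfies $0.59<\Theta_0<0.6$ \cite{BN}.

\subsection{Samples with corners}
We take $\Omega$ to be a bounded, simply connected, smooth curvilinear polygon, with finitely many interior angles $\beta_j\in(0,2\pi)$. Correggi and Giacomelli \cite{CG2} proved that each vertex adds an implicitly defined quantity $E_{\mathrm{corner},\beta_j}$ to $E^{\mathrm{GL}}_\eps$. They conjectured that a vertex acts exactly like a smooth arc of total curvature $\pi-\beta_j$, and in \cite{CG3} they confirmed this to first order in $\pi-\beta_j$.

Correggi, Giacomelli and Kachmar \cite{CGK} then disproved the conjecture near the upper end of \eqref{eq:b}. They fix a convex angle for which the magnetic Laplacian in the sector has a bound state, and let $b\to\Theta_0^{-1}$. The bound state exists for almost flat convex angles by \cite{BFKR}, and for all convex angles by a recent theorem of Kachmar and Sundqvist \cite{KS}. This argument does not cover fields away from the threshold or concave corners. Nor does it determine the error in the expansion of \cite{CG3} at fixed $b$. We settle these points for angles near $\pi$.

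\section{Main Results}

From now on $b$ is fixed and satisfies \eqref{eq:b}. Constants $c,C>0$ may depend on $b$.

\subsection{Surface superconductivity in domains with corners}
The profile of the boundary layer is given by the pair $(\as,\fs)$, $\fs>0$, which realizes
\begin{equation}\label{eq:1D}
\eones:=\inf_{\alpha,f}\int_0^\infty\dd t\,\Big\{f'^2+(t+\alpha)^2f^2-\frac1{2b}(2f^2-f^4)\Big\}.
\end{equation}
The curvature correction is
\begin{equation}\label{eq:ecorr}
\ecorr:=\int_0^\infty\dd t\;t\,\Big\{\fs'^2+\fs^2\Big(-\as(t+\as)-\frac1b+\frac1{2b}\fs^2\Big)\Big\}.
\end{equation}

\begin{teo}[GL energy asymptotics {\cite[Thm.~2.1]{CG2}}]\label{teo:CG}
Let $\mathfrak K$ be the curvature of the smooth part of $\partial\Omega$. As $\eps\to0$,
\[
E^{\mathrm{GL}}_\eps=\frac{|\partial\Omega|\eones}{\eps}-\ecorr\int_{\partial\Omega}\mathfrak K+\sum_jE_{\mathrm{corner},\beta_j}+o(1).
\]
\end{teo}

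\subsection{Corner effective energy}
Consider a sector of opening $\beta$ and set $\tau:=\cot(\beta/2)$. The bisectrix cuts it into two halves $\Gamma^\pm$. In each half we use positively oriented cartesian coordinates $(s,t)$ centered at the vertex, with $t$ normal to the corresponding side, so that
\[
\Gamma^\pm=\{t>0,\ \pm r>0\},\qquad r:=s\mp\tau t .
\]
Let $\Gamma_\beta(L,\ell)$ be the region formed by the two pieces $\Gamma^\pm\cap\{t<\ell,\ \pm s<L\}$. With $\mathbf F:=\frac12\mathbf r^\perp$, put
\[
\E[\psi]:=\int_{\Gamma_\beta(L,\ell)}\dd\mathbf r\,\Big\{|(\nabla+i\mathbf F)\psi|^2-\frac1{2b}\big(2|\psi|^2-|\psi|^4\big)\Big\}.
\]
Let $E_0^{\mathrm{1D}}(\ell)$ and $(\alpha_0,f_0)$ be the analogues of $\eones$ and $(\as,\fs)$ on $[0,\ell]$. The class $\mathscr D_\star$ consists of the $H^1$ functions equal to $f_0(t)e^{-i\alpha_0s-ist/2}$ on $\{s=\pm L\}\cup\{t=\ell\}$. Then
\begin{equation}\label{eq:ecorn}
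\ecorn:=\lim\Big(\inf_{\mathscr D_\star}\E-2LE_0^{\mathrm{1D}}(\ell)\Big),
\end{equation}
where the limit is taken with $1\ll\ell\ll L\ll\ell^{a}$ for some $a>1$. It exists and does not depend on $a$ \cite[Prop.~2.2]{CG2}; see also \cite[\S1.1]{CGK}.

Taken literally, the boundary datum has in general a jump of size $\exl$ at the inner vertex $r=0$, $t=\ell$. We remove it by multiplying the datum on $\{t=\ell\}$ by $\min\{1,|r|\}$. The choice is immaterial: all that matters below is that the datum on $\{t=\ell\}$ has Lipschitz norm $\exl$.

\subsection{Main results}
The conjecture under discussion is the following.

\begin{conj}[\cite{CG2,CG3}]\label{conj}
$\ecorn=-(\pi-\beta)\ecorr$ for all $1<b<\Theta_0^{-1}$ and $\beta\in(0,2\pi)$.
\end{conj}

The main theorem of \cite{CG3} says that this holds up to $\OO(|\delta|^{4/3}|\log|\delta||)$ when $\beta=\pi-\delta$. To describe the true deviation, set $n:=\fs^2/b$ and $x:=t+\as$. For $k>0$ and real $a,z\in\mathcal H:=H^1(\R^+,n\,\dd t)$, define
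\begin{equation}\label{eq:Jk}
J_k[a,z]:=\int_0^\infty\dd t\,\Big\{n\Big(a'^2+k^2a^2+\frac{(z'+x)^2}{k^2}+z^2-4xaz\Big)+2n^2a^2+n'a\Big\},
\end{equation}
and
\begin{equation}\label{eq:Q}
\Lambda(k):=\inf_{a,z\in\mathcal H}J_k[a,z],\qquad Q:=-\frac b\pi\int_0^\infty\dd k\,\Lambda(k).
\end{equation}

\begin{teo}[Corner energy to second order]\label{teo:main}
For every $1<b<\Theta_0^{-1}$ the integral in \eqref{eq:Q} converges absolutely and, as $\delta\to0$ from either side,
\begin{equation}\label{eq:main}
E_{\mathrm{corner},\pi-\delta}=-\delta\ecorr-Q\delta^2+o(\delta^2).
\end{equation}
\end{teo}

\begin{teo}[Sign of the coefficients]\label{teo:sign}
For every $1<b<\Theta_0^{-1}$,
\[
Q\geq\tfrac1{600}\fs^2(0)>0,\qquad \ecorr\geq\tfrac1{25}\fs^2(0)>0 .
\]
\end{teo}

Thus the optimal remainder in the first order expansion is $\OO(\delta^2)$, and there is no $b$ for which Conjecture~\ref{conj} holds. The positivity of $\ecorr$ was conjectured in \cite[Rem.~1.4]{CR3}, proved there for $b$ near $\Theta_0^{-1}$, and observed numerically in \cite{CDR}.

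For a sample, the consequence is that almost flat corners always lower the energy, compared with a smooth domain of the same perimeter.

\begin{cor}[GL energy with almost flat corners]\label{cor}
For every $1<b<\Theta_0^{-1}$ there is $\delta_0>0$ such that
\[
\mathcal D(\beta):=-(\pi-\beta)\ecorr-\ecorn>0\qquad\text{for }0<|\pi-\beta|<\delta_0 .
\]
Moreover, $\mathcal D(\beta)/(\pi-\beta)^2\to Q$ as $\beta\to\pi$ and, as $\eps\to0$,
\[
E^{\mathrm{GL}}_\eps=\frac{|\partial\Omega|\eones}{\eps}-2\pi\ecorr-\sum_j\mathcal D(\beta_j)+o(1).
\]
\end{cor}

We do not prove that $\mathcal D(\beta)>0$ for all $\beta\neq\pi$; this remains open.

The paper is organized as follows. In \S\ref{sec:setting} we introduce a quadratic limit problem and relate it to $Q$. The theorems are proved in \S\ref{sec:proofs}. Appendix~\ref{app} contains the estimates on the one-dimensional profile.

\section{Mathematical Setting and Preliminaries}\label{sec:setting}

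\subsection{Notation and weighted estimates}
Unless otherwise specified, integrals of functions of $t$ are over $\R^+$. We set
\[
\mu:=\frac1b,\qquad f:=\frac{\fs}{\sqrt b},\qquad \xi:=-\as,\qquad m:=\frac{n(0)}2,\qquad g(t):=\frac{t^2}2-\xi t,
\]
so that $n=f^2$ and $x=t-\xi=g'$. We also need the weights
\[
G(t):=2\int_t^\infty xn,\qquad K:=n-G,\qquad W:=ff'+xG .
\]
The function $K$ is the cost function of Correggi and Rougerie \cite{CR1}. By Lemma~\ref{lem:cost},
\begin{equation}\label{eq:weights}
G\geq0,\qquad G(0)=0,\qquad K\geq \frac{c\,n}{(1+t)^2},\qquad |W|+\int_t^\infty n\leq C\sqrt{nK}\leq Cn .
\end{equation}

\begin{lem}[Hardy and trace inequalities]
For $v\in H^1_{\mathrm{loc}}([0,\infty))$,
\begin{equation}\label{eq:hardy}
\int n|v|^2\leq C\int K|v'|^2+C\int_0^1|v|^2 .
\end{equation}
If $I$ is an interval of unit length, $v$ is defined on $I\times\R^+$, and $\langle v\rangle$ is its mean over $I\times(0,1)$, then
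\begin{align}
\int_{I\times\R^+}n|v-\langle v\rangle|^2&\leq C\int_{I\times\R^+}K|\nabla v|^2,\label{eq:poinc}\\
\int\dd t\,|W|\,|v(s_0,t)|^2&\leq C\int_{I\times\R^+}\big\{n|v|^2+K|\partial_sv|^2\big\},\qquad s_0\in\bar I.\label{eq:trace}
\end{align}
\end{lem}

\begin{proof}
Integration by parts and \eqref{eq:weights} give
\[
\int_0^Tn|v|^2\leq C|v(0)|^2+C\int_0^T\sqrt{nK}\,|v||v'|.
\]
Then \eqref{eq:hardy} follows from the Cauchy-Schwarz inequality and the trace inequality on $(0,1)$. Combining it with the Poincar\'e inequality on $I\times(0,1)$ gives \eqref{eq:poinc}. For \eqref{eq:trace}, multiply $|v(s_0,t)|^2\leq\int_I\dd s\,(|v|^2+2|v||\partial_sv|)$ by $|W|$ and use \eqref{eq:weights}.
\end{proof}

\subsection{The limit problem}
Let $w$ be a complex function which is $H^1$ on bounded subsets of each quadrant $\{\pm s>0,\,t>0\}$. With derivatives taken in each quadrant separately, set
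\begin{align*}
\|w\|^2&:=\int_{\R\times\R^+}\big\{K|\nabla w|^2+G|\partial_sw-i\partial_tw|^2+2n^2(\Re w)^2\big\},\\
\mathscr A&:=\big\{w\ :\ \|w\|<\infty,\ \ w(0^+,t)-w(0^-,t)=2ig(t)\big\},\\
\mathcal J[w]&:=\|w\|^2+4\int\dd t\,W\Re w(0,t),\qquad J_\star:=\inf_{\mathscr A}\mathcal J .
\end{align*}
By \eqref{eq:poinc} and \eqref{eq:trace} applied to $\Re w$, the linear term in $\mathcal J$ is bounded by $C\|w\|$. Hence $J_\star$ is finite.

We call $w\in\mathscr A$ \emph{regular} if
\[
w=i\,\mathrm{sgn}(s)(1-|s|)_+\,g(t)+i\gamma(s)+v_0(s,t),
\]
where $\gamma$ is smooth and real, $\gamma'$ has compact support, and $v_0\in C_c^\infty(\R\times[0,\infty))$.

\begin{lem}[Regular functions]\label{lem:dense}
$J_\star$ is the infimum of $\mathcal J$ over regular functions.
\end{lem}

\begin{proof}
Given $w\in\mathscr A$, the function $v:=w-i\,\mathrm{sgn}(s)(1-|s|)_+g$ has no jump and $\|v\|<\infty$. It suffices to approximate it in $\|\cdot\|$ by functions $i\gamma+v_0$.

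Let $I=\pm(S,S+1)$. By \eqref{eq:poinc} and the last term in $\|\cdot\|^2$,
\[
\int_{I\times\R^+}n|v-i\Im\langle v\rangle|^2\to0\qquad\text{as }S\to\infty.
\]
Since $K,G\leq n$, we can cut off $v-i\Im\langle v\rangle$ across these two strips with a vanishing error. We may thus assume that $v-i\gamma$ has bounded support in $s$ for a suitable $\gamma$. By \eqref{eq:poinc} it then belongs to $L^2(n\,\dd s\,\dd t)$, so it can also be cut off at large $t$. Finally, we mollify.
\end{proof}

\begin{lem}[Fourier representation]\label{lem:fourier}
We have $|\Lambda(k)|\leq C(1+k^2)^{-1}$ and $J_\star=\frac4\pi\int_0^\infty\Lambda=-4Q/b$.
\end{lem}

\begin{proof}
Put $y:=(z'+x)/k$. Since $G'=-2xn$ and $G(0)=0$, we have $-4\int xnaz=-2\int G(az)'$. Therefore $J_k=\mathfrak q_k+2\int Wa$, where
\[
\mathfrak q_k:=\int\Big\{K\big(a'^2+k^2a^2+y^2+z^2\big)+G\big[(a'-z)^2+(y-ka)^2\big]+2n^2a^2\Big\}.
\]
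By \eqref{eq:hardy}, a bound on $\mathfrak q_k$ controls $\int n(a^2+z^2)$, and then $\int n(a'^2+y^2)$. So $J_k$ is a coercive quadratic functional on $\mathcal H^2$, locally uniformly in $k>0$. It has a unique minimizer $(a_k,z_k)$, which is continuous in $k$.

Use \eqref{eq:hardy} for $k\leq1$ and $|W|\leq C\sqrt{nK}$ for $k\geq1$. This gives
\begin{equation}\label{eq:source}
\Big(\int|Wa|\Big)^2\leq \frac{C\,\mathfrak q_k}{1+k^2}.
\end{equation}
The trial pairs $(0,-g)$ and $(0,0)$ show that $\Lambda(k)\leq C(1+k^2)^{-1}$. With \eqref{eq:source}, it follows that $|\Lambda(k)|$ and $\mathfrak q_k[a_k,z_k]$ are both $\OO((1+k^2)^{-1})$.

Now let $w\in\mathscr A$. Denote by $2a$, $2z$ and $-2iy$ the Fourier transforms $\int\dd s\,e^{-iks}(\cdot)$ of $\Re w$, $\partial_s\Im w$ and $\partial_t\Im w$. The jump condition says that the distributional gradient of $\Im w$ is
\begin{equation}\label{eq:grad}
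\big(\partial_s\Im w+2g(t)\delta_0(s),\ \partial_t\Im w\big).
\end{equation}
This field is curl free precisely when $ky=z'+x$. Plancherel's theorem and \eqref{eq:source} give
\[
\mathcal J[w]=\frac2\pi\int_\R\dd k\,\Big\{\mathfrak q_k+2\int W\Re a\Big\},
\]
with squared moduli in $\mathfrak q_k$. The imaginary parts of $a,z,y$ only add a non-negative term. Hence $\mathcal J[w]\geq\frac4\pi\int_0^\infty\Lambda$.

Conversely, extend $(a_k,z_k)$ evenly in $k$ and invert the Fourier transform. This defines $\Re w$ and a real curl free field of the form \eqref{eq:grad}, whose potential we take as $\Im w$. Then $w\in\mathscr A$ and equality holds.
\end{proof}

\subsection{Sketch of the proof}
As in \cite{CG3}, we factor out the half-plane minimizer in each half of the corner and use the cost function. We keep the square which is discarded in the usual lower bound. This gives an identity with three terms: the first order energy, a non-negative bulk term, and a term of order $\tau$ on the bisectrix.

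We do not localize the phase transition in a thin region around the bisectrix, as is done in \cite{CG3}. We let both phase and modulus relax on a scale of order one, and the optimal relaxation is described by $\mathcal J$. Phase corrections of this kind, written in the coordinate $r$, are used for the linear problem in \cite{KS}; see also \cite{BFKR}.

The sign of $Q$ is obtained by testing $J_k$ with explicit functions. The resulting integrals are estimated through a pointwise bound on $f/f(0)$ which is uniform in $b$. All decimal constants below come from explicit elementary functions and their integrals. No differential equation is solved numerically.

\section{Proofs}\label{sec:proofs}

\subsection{Energy splitting}
The datum is Lipschitz, so it suffices to consider Lipschitz functions $\psi\in\mathscr D_\star$. We extend such a function to $t>\ell$ by
\[
(\ell+1-t)_+\min\{1,|r|\}\,f_0(\ell)\,e^{-i\alpha_0s-ist/2},
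\]
and define $u_\pm$ on $\Gamma^\pm$ by $\psi=\fs(t)e^{-i\as s-ist/2}u_\pm$. On the bisectrix $s=\pm\tau t$ we have $\as s+st/2=\pm\tau g$. The continuity of $\psi$ therefore reads
\begin{equation}\label{eq:jump}
u_+=e^{2i\tau g(t)}u_-\qquad\text{on }\{r=0\}.
\end{equation}
We write $u$ for the pair $u_\pm$ and set
\begin{align*}
e[u]&:=K|\nabla u|^2+G|\partial_su-i\partial_tu|^2+\tfrac12n^2(1-|u|^2)^2\geq0,\\
\mathcal B[u]&:=2\tau\int\dd t\,W\,(|u|^2-1)\big|_{r=0}.
\end{align*}

\begin{pro}[Energy splitting]\label{pro:split}
For fixed $\beta$, uniformly in $\psi$,
\[
\E[\psi]-2LE^{\mathrm{1D}}_0(\ell)=-2\tau\ecorr+b\int_{\Gamma_\beta(L,\ell+1)}e[u]+b\,\mathcal B[u]+\exl .
\]
\end{pro}

\begin{proof}
By \eqref{eq:finite}, the extension has energy $\exl$, and $E_0^{\mathrm{1D}}(\ell)$ can be replaced by $\eones$. In both halves $\mathbf F=\frac12(-t,s)$. By \eqref{eq:ode}, the energy density divided by $b$ is then
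\[
n|\nabla u|^2-2xn\,j_s+\partial_t(ff'|u|^2)+\tfrac12n^2(1-|u|^2)^2-\tfrac12n^2,\qquad \mathbf j:=\Im(\bar u\nabla u).
\]
We now use
\begin{gather*}
-2xn\,j_s=\partial_t(Gj_s)-\partial_s(Gj_t)+2G\Im(\partial_s\bar u\,\partial_tu),\\
|\nabla u|^2+2\Im(\partial_s\bar u\,\partial_tu)=|\partial_su-i\partial_tu|^2 .
\end{gather*}
The density becomes $e[u]-\frac12n^2+\nabla\cdot\mathbf X$, with $\mathbf X:=(-Gj_t,\ ff'|u|^2+Gj_s)$.

There is no flux of $\mathbf X$ through $t=0$, where $f'=G=0$, or through $t=\ell+1$, where $u=0$. There is none through $s=\pm L$ either, because $u$ has constant phase there. On the bisectrix, the outward normal of $\Gamma^\pm$ times the length element is $(\mp1,\tau)\dd t$. The flux is thus
\[
\int\dd t\,\Big\{\pm G\Im\Big(\bar u_\pm\frac{\dd u_\pm}{\dd t}\Big)+\tau ff'|u|^2\Big\},
\]
with the derivative taken along the bisectrix. By \eqref{eq:jump} the two fluxes add up to $2\tau\int W|u|^2$.

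Finally, since $\eones=-\frac b2\int n^2$, the term $-\frac12n^2$ integrates to $2L\eones/b+\tau\int tn^2+\exl$. By \eqref{eq:ecorr2}, $\tau\int tn^2+2\tau\int W=-2\tau\ecorr/b$.
\end{proof}

\subsection{Energy upper bound}

\begin{pro}[Energy upper bound]\label{pro:up}
$\displaystyle\limsup_{\tau\to0}\tau^{-2}(\ecorn+2\tau\ecorr)\leq bJ_\star$.
\end{pro}

\begin{proof}
Let $w$ be regular and set $u_\pm(s,t):=\exp(\tau w(r,t))$. This satisfies \eqref{eq:jump}. The functions $\Re w$ and $\nabla w$ have bounded support in $r$, the first is bounded, and the second grows at most polynomially in $t$. Since $n$ has Gaussian decay, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\int_{\Gamma^+\cup\Gamma^-}e[u]+\mathcal B[u]=\tau^2\mathcal J[w]+\OO(|\tau|^3).
\end{equation}

We now fix $\tau$ and impose the boundary conditions. For large $L$, $u_\pm$ is a constant of modulus one in $\{\pm s\geq L/2,\ t\leq\ell\}$. We make three changes.
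\begin{itemize}
\item For $L/2\leq\pm s\leq L-1$, we rotate this constant linearly in $s$ to $e^{\mp i(\alpha_0-\as)L}$, by an angle of at most $\pi$. This costs $\OO(L^{-1})$.
\item For $L-1\leq\pm s\leq L$, we interpolate the modulus linearly from $1$ to $f_0/\fs$. This costs $\exl$, by \eqref{eq:finite} and $|f'|\leq C(1+t)f$.
\item In the layer $\ell-1<t<\ell$, both $\psi$ and the datum have Lipschitz norm $\exl$. We match them at a cost $\exl$.
\end{itemize}
Proposition~\ref{pro:split} and \eqref{eq:taylor} now give $\ecorn\leq-2\tau\ecorr+b\tau^2\mathcal J[w]+\OO(|\tau|^3)$. We conclude by Lemma~\ref{lem:dense}.
\end{proof}

\subsection{Energy lower bound}

\begin{pro}[Energy lower bound]\label{pro:low}
$\displaystyle\liminf_{\tau\to0}\tau^{-2}(\ecorn+2\tau\ecorr)\geq bJ_\star$.
\end{pro}

\begin{proof}
Let $X[u]$ be the integral of $e[u]$ over $\{|r|<1/|\tau|\}$. For fixed $\tau\neq0$ and large $L$, the part of this set with $t<\ell+1$ lies in $\Gamma_\beta(L,\ell+1)$. On the rest $u=0$, and the contribution to $X$ is $\exl$. Since $e[u]\geq0$, Proposition~\ref{pro:split} yields
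\[
\ecorn+2\tau\ecorr\geq b\inf_u\big(X[u]+\mathcal B[u]\big).
\]
The infimum is over Lipschitz pairs which satisfy \eqref{eq:jump} and vanish for large $t$. It is therefore enough to consider a sequence $\tau\to0$ and pairs $u=u^\tau$ with $X+\mathcal B\leq C\tau^2$, and to show that $\liminf\tau^{-2}(X+\mathcal B)\geq J_\star$.

Let $U(r,t)$ be $u$ in the coordinates $(r,t)$. This change of variables preserves area, and the derivatives $(\partial_s,\partial_t)$ become $(\partial_r,\partial_t\mp\tau\partial_r)$. After multiplication by a constant phase, the mean $\langle U\rangle$ over $(0,1)^2$ is non-negative. Then
\[
|1-\langle U\rangle|\leq\big\|1-|U|\big\|_{L^2((0,1)^2)}+\|U-\langle U\rangle\|_{L^2((0,1)^2)}\leq C\sqrt X .
\]
By \eqref{eq:poinc} and \eqref{eq:trace},
\begin{equation}\label{eq:apriori}
\int_{(0,1)\times\R^+}n|U-1|^2+\int\dd t\,|W|\,|U(0^+,t)-1|^2\leq CX .
\end{equation}
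Hence $|\mathcal B|\leq C|\tau|(\sqrt X+X)$, which forces $X\leq C\tau^2$.

Set $w^\tau:=(U-1)/\tau$. Its gradient is bounded in $L^2$ on bounded subsets of each quadrant. By \eqref{eq:apriori}, $w^\tau$ is bounded in $H^1$ on bounded subsets of the right quadrant. The same then holds on the left, because \eqref{eq:jump} reads
\[
w^\tau(0^-,t)=e^{-2i\tau g}\,w^\tau(0^+,t)+\tau^{-1}(e^{-2i\tau g}-1).
\]
Along a subsequence, $w^\tau$ converges on bounded sets to some $w$, weakly in $H^1$ and strongly in $L^4$. The limit satisfies $w(0^+,t)-w(0^-,t)=2ig$.

We have $\tau^{-1}(|U|^2-1)=2\Re w^\tau+\tau|w^\tau|^2$. Lower semicontinuity on bounded sets and $e[u]\geq0$ thus give $\liminf\tau^{-2}X\geq\|w\|^2$. In particular $w\in\mathscr A$. By \eqref{eq:apriori}, $w^\tau(0^+,\cdot)$ is bounded, and so converges weakly, in $L^2(|W|\dd t)$. Since $W\in L^1$, we get $\tau^{-2}\mathcal B\to4\int W\Re w(0,t)$. Altogether,
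\[
\liminf\tau^{-2}(X+\mathcal B)\geq\mathcal J[w]\geq J_\star.\qedhere
\]
\end{proof}

\subsection{Sign of the second order term}
We compare $(\xi,m)$ with fixed reference values and set
\[
\bar\xi:=0.864,\qquad\bar m:=1-\bar\xi^2=0.253504,\qquad\Delta:=\bar\xi-\xi,\qquad\lambda:=\bar m-m .
\]
We also define $h_+(t):=1+0.13\,t^2-0.288\,t^3+\frac1{12}t^4$ and
\[
\omega(t):=\begin{cases}h_+^2(t),&0\leq t\leq\frac32,\\[2pt] h_+^2(\frac32)\exp\big\{-1.2\,(t-\frac32)-(t-\frac32)^2\big\},&t\geq\frac32.\end{cases}
\]
The following bounds are proved in \S\ref{app:bounds}.

\begin{pro}[A priori bounds]\label{pro:bounds}
For every $1<b<\Theta_0^{-1}$ we have $\rho:=n/n(0)\leq\omega\leq1.01$ and
\[
\lambda>0,\qquad|\Delta|\leq1.75\,\lambda,\qquad 1-\mu\leq4.03\,\lambda,\qquad0.58\leq\xi\leq0.9 .
\]
\end{pro}

The function $\omega$ does not depend on $b$. To four decimal places, $\int\omega=1.6087$, $\int_{1.764}^\infty\omega^2=0.0328$, and
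\begin{equation}\label{eq:omega}
\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\\hline
\int(t-\bar\xi)^j\omega^2&1.3012&-0.1985&0.3272&-0.0508&0.1824&0.0225&0.1616
\end{array}
\end{equation}

\begin{pro}[Negativity of the limit energy]\label{pro:neg}
$\int_0^\infty\Lambda\leq-0.006\,n(0)$.
\end{pro}

\begin{proof}
\emph{Step 1: $k\geq2$.} Let $p:=f'/f$. By \eqref{eq:ode}, $(np')'=2xn+2n^2p$ and $p(0)=0$. Hence
\[
\int(np'^2+2n^2p^2)=-\int xn'=\int n-\xi n(0).
\]
Take $a=-p/k^2$ and $z=k^{-2}+\zeta$. The terms of $J_k$ which are linear in $z$ add up to
\[
\frac2{k^2}\int x(nz)'=\frac2{k^2}\Big(\xi n(0)z(0)-\int nz\Big).
\]
Using $\int(x^2n-f'^2)=\frac14\int n^2$ from \eqref{eq:M2}, we find
\[
J_k=\frac1{4k^2}\int n^2+\frac{\xi n(0)}{k^4}+\int n\Big(\frac{\zeta'^2}{k^2}+\zeta^2\Big)+\frac{2\xi n(0)\zeta(0)}{k^2}.
\]
Choose $\zeta=-\xi k^{-1}e^{-kt}$. Since $\rho\leq1.01$, the last two terms add up to at most $-0.99\,\xi^2n(0)k^{-3}$. Therefore
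\begin{equation}\label{eq:high}
\int_2^\infty\Lambda\leq\frac18\int n^2+n(0)\Big(\frac\xi{24}-\frac{0.99\,\xi^2}8\Big).
\end{equation}

\emph{Step 2: $k\leq2$.} Let $\theta:=k^2(3-k)/4$. Take $a=(1-\theta)A_0+\theta A_1$ and $z=(1-\theta)Z_0+\theta Z_1$, where
\begin{align*}
A_0&:=0.24+0.13x-0.03x^2-0.13x^3,&Z_0&:=0.17-0.5x^2,\\
A_1&:=0.08+0.13x+0.06x^2-0.05x^3,&Z_1&:=0.17+0.22x-0.3x^2 .
\end{align*}
Note that $z'+x=\theta\,(0.22+0.4x)$. Write $\int n'a=-n(0)a|_{t=0}-\int na'$ and integrate over $k\in(0,2)$. We obtain
\begin{equation}\label{eq:low}
\int_0^2\Lambda\leq\int P(x)n+\int S(x)n^2-n(0)(A_0+A_1)(-\xi).
\end{equation}
With the notation $[A,Z]:=\frac1{35}(26A_0Z_0+9A_0Z_1+9A_1Z_0+26A_1Z_1)$, the polynomials are $S:=2[A,A]$ and
\begin{align*}
P:={}&[A',A']+[Z,Z]-4x[A,Z]+\tfrac1{315}\big(76A_0^2+184A_0A_1+580A_1^2\big)\\
&+\tfrac25(0.22+0.4x)^2-A_0'-A_1' .
\end{align*}
There is a unique polynomial $\eta(x)$ of degree five with $\eta=0$ at $x=0$ such that
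\[
P=4(x^2-1)\eta'+4x\eta-\eta'''+\kappa+\kappa_1x
\]
for some constants $\kappa,\kappa_1$. Set
\[
R:=S-3\eta'+\tfrac18,\qquad\Phi(\xi):=(\eta''-A_0-A_1)(-\xi)+\frac\xi{24}-\frac{0.99\,\xi^2}8 .
\]
All these polynomials have rational coefficients, independent of $b$. To five decimal places, $\kappa=0.06878$ and the coefficients are as follows.
\[
\begin{array}{c|rrrrrrr}
\text{degree}&0&1&2&3&4&5&6\\\hline
P&-0.11214&-0.03915&0.02010&0.22849&0.95550&0.07977&-0.29107\\
S&0.11483&0.16640&0.07281&-0.11203&-0.08877&-0.00381&0.03551\\
\eta&0&-0.02161&0.02436&0.04456&0.00399&-0.01213&\\
R&0.30466&0.02025&-0.32822&-0.15990&0.09315&-0.00381&0.03551\\
\Phi&-0.27128&0.03431&-0.10589&0.06255&&&
\end{array}
\]
Add \eqref{eq:high} and \eqref{eq:low}, and use the identity \eqref{eq:H} together with $\int xn=0$. This gives
\begin{equation}\label{eq:master}
\frac1{n(0)}\int_0^\infty\Lambda\leq\Phi(\xi)+\kappa\int\rho+2m\int R(x)\rho^2-4(1-\mu)\int\eta'\rho .
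\end{equation}

\emph{Step 3: estimate of the four terms.} We use Proposition~\ref{pro:bounds} throughout. First, $\Phi(\bar\xi)\leq-0.2803$ and $|\Phi'|\leq0.026$ on $[0.58,0.9]$. Also $\int\rho\leq1.609$. So the first two terms satisfy
\begin{equation}\label{eq:t1}
\Phi(\xi)+\kappa\int\rho\leq-0.2803+0.1107+0.026\,|\Delta| .
\end{equation}

For the third term we need the sign of $R$.
\begin{itemize}
\item On $[-0.9,0]$, $R\geq0.304-0.021|x|-0.329x^2>0$.
\item On $[0,0.9]$, $R'\leq0.021-0.64x$ and $R(0.9)>0.018$, so $R>0$.
\item On $[0.9,\infty)$, $R$ is convex, with minimum $-0.153\ldots$ near $x=1.33$.
\end{itemize}
Hence $R+0.16\cdot\mathbf 1_{\{x\geq0.9\}}\geq0$ for $t\geq0$, and
\[
\int R(x)\rho^2\leq\int R(x)\omega^2+0.16\int_{\xi+0.9}^\infty\omega^2 .
\]
Since $x=(t-\bar\xi)+\Delta$, the moments \eqref{eq:omega} give, with rounded coefficients,
\[
\int R(x)\omega^2=0.3158-0.018\Delta-0.050\Delta^2-0.331\Delta^3+0.299\Delta^4-0.047\Delta^5+0.046\Delta^6 .
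\]
In the range $-0.036\leq\Delta\leq0.284$ this is at most $0.316+0.02\max\{-\Delta,0\}$. Since $\omega^2\leq\frac13$ for $t\geq1.48$, we also have $\int_{\xi+0.9}^\infty\omega^2\leq0.033+\frac13\max\{\Delta,0\}$. Thus $\int R\rho^2\leq0.322+0.06|\Delta|$, and
\begin{equation}\label{eq:t2}
2m\int R(x)\rho^2\leq0.1633-0.644\,\lambda+0.031\,|\Delta| .
\end{equation}

For the last term, let $M_j:=\int x^j\rho$. We have $M_1=0$ and $|M_3|\leq\frac12(M_2+M_4)$. By \eqref{eq:M2} and \eqref{eq:M4}, $M_2\geq0.295M_0$ and $M_4\leq\frac34M_2+\frac38(M_0-\xi)$. Therefore
\[
-4\int\eta'\rho\leq0.087M_0-0.502M_2+0.275M_4\leq0.103\,(M_0-\xi)\leq0.11 .
\]
The last term in \eqref{eq:master} is then at most $0.11\cdot4.03\,\lambda\leq0.444\,\lambda$. Together with \eqref{eq:t1}, \eqref{eq:t2} and $|\Delta|\leq1.75\lambda$, this yields
\[
\frac1{n(0)}\int_0^\infty\Lambda\leq-0.0063-0.2\,\lambda+0.057\,|\Delta|\leq-0.0063.\qedhere
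\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Propositions~\ref{pro:up} and~\ref{pro:low} and Lemma~\ref{lem:fourier} give
\[
\ecorn=-2\tau\ecorr-4Q\tau^2+o(\tau^2).
\]
For $\beta=\pi-\delta$ we have $2\tau=2\tan(\delta/2)=\delta+\OO(|\delta|^3)$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:sign}]
Since $bn(0)=\fs^2(0)$, Proposition~\ref{pro:neg} gives $Q\geq0.006\fs^2(0)/\pi\geq\fs^2(0)/600$. By \eqref{eq:ecorr2},
\[
\ecorr=\fs^2(0)\Big(\frac13-\xi m\int\rho^2\Big).
\]
By \eqref{eq:xi} and Proposition~\ref{pro:bounds}, $\xi m\leq m\sqrt{1-m}\leq\bar m\bar\xi<0.22$. Moreover $\int\rho^2\leq1.302$ by \eqref{eq:omega}. The bracket therefore exceeds $1/25$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The statements on $\mathcal D$ follow from Theorems~\ref{teo:main} and~\ref{teo:sign}. The expansion is Theorem~\ref{teo:CG} combined with the Gauss-Bonnet formula $\int_{\partial\Omega}\mathfrak K+\sum_j(\pi-\beta_j)=2\pi$.
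\end{proof}

\appendix
\section{One-dimensional Effective Models}\label{app}

\subsection{Known facts and moment identities}
We take the following facts from \cite[\S14.2]{FH}, \cite{CR1} and \cite[App.~A]{CG2}. The profile $f$ is positive and smooth, has Gaussian decay together with its derivative, and satisfies
\begin{equation}\label{eq:ode}
f''=(x^2-\mu+n)f,\qquad f'(0)=0,\qquad\int xn=0,\qquad\eones=-\frac b2\int n^2 .
\end{equation}
On $[0,\ell]$ one takes the minimizing pair concentrated near $t=0$. Its phase $\alpha_0$ stays bounded, and by \cite[Lemma~2.1]{CGK}
\begin{equation}\label{eq:finite}
E^{\mathrm{1D}}_0(\ell)=\eones+\exl,\qquad\|f_0-\fs\|_{C^1([0,\ell])}=\exl .
\end{equation}
The second bound is stated there in $L^\infty$. It extends to $C^1$ by interpolation, since the equations bound the second derivatives by $C\ell^2$.

The third relation in \eqref{eq:ode} shows that $\xi>0$. The derivative of $f'^2-(x^2-\mu)n-\frac12n^2$ is $-2xn$, and integrating it gives the known relation
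\begin{equation}\label{eq:xi}
\xi^2+m=\mu .
\end{equation}
Next, $n'''=4(x^2-\mu)n'+4xn+3(n^2)'$, with $n'(0)=0$ and $n''(0)=2mn(0)$. Multiply by a polynomial $\eta(x)$ and integrate by parts. The boundary terms containing $\eta(-\xi)$ cancel, and we get
\begin{equation}\label{eq:H}
\int\big\{4(x^2-\mu)\eta'+4x\eta-\eta'''\big\}n+3\int\eta'n^2=\eta''(-\xi)\,n(0).
\end{equation}
This is a nonlinear version of the moment identities for the de Gennes operator \cite[\S3.2]{FH}.

The choice $\eta=x$ gives $\int x^2n=\frac\mu2\int n-\frac38\int n^2$. Since $\mu\int n-\int n^2=\int(f'^2+x^2n)\geq\Theta_0\int n$, it follows that
\begin{equation}\label{eq:M2}
\int(x^2n-f'^2)=\frac14\int n^2,\qquad\int x^2n\geq\frac{\Theta_0}2\int n .
\end{equation}
The choices $\eta=x^2$ and $\eta=x^3$ give
\begin{gather}
6\int x^3n+3\int xn^2=n(0),\label{eq:M3}\\
16\int x^4n=12\mu\int x^2n+6\int n-6\xi n(0)-9\int x^2n^2 .\label{eq:M4}
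\end{gather}
Insert $f'^2=\frac12n''-(x^2-\mu)n-n^2$ in \eqref{eq:ecorr}, and note that $\int xG=2\int xgn=\int x^3n$. With \eqref{eq:M3}, this yields
\begin{equation}\label{eq:ecorr2}
\frac\ecorr b=\frac{n(0)}2-\int x^3n-\frac12\int tn^2=-\int W-\frac12\int tn^2=\frac{n(0)}3-\frac\xi2\int n^2 .
\end{equation}

\begin{remark}
Equivalently, $\ecorr=\frac13\fs^2(0)-\as\eones$. The closed expression printed in \cite{CG2,CG3} has the factor $\as$ in the other term. We use only the integral definition \eqref{eq:ecorr} from those papers.
\end{remark}

\subsection{Cost function}
The positivity of $K$ was proved in \cite{CR1}. We need a quantitative form of it.

\begin{lem}[Cost function]\label{lem:cost}
The function $q:=-x-f'/f$ satisfies $c\leq(1+t)q\leq C$. Moreover, \eqref{eq:weights} holds and $\mu\leq\Theta_0+\max n$.
\end{lem}

\begin{proof}
By \eqref{eq:ode}, $\big(e^{-g}(f'+xf)\big)'=e^{-g}(1-\mu+n)f$. Hence
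\[
q(t)=\int_t^\infty\dd t'\,\big(1-\mu+n(t')\big)\frac{f(t')}{f(t)}\,e^{g(t)-g(t')}>0 .
\]
In particular $fe^g$ is decreasing. This gives $q\leq C/(1+t)$ and $\int_t^\infty n\leq Cn/(1+t)$. It follows that $|f'/f|\leq C(1+t)$. Restricting the integral to $t'\leq t+(1+t)^{-1}$ then gives $q\geq c/(1+t)$.

Since $K'=-2qn$, we have $K=2\int_t^\infty qn$, which is comparable to $n/(1+t)^2$ by the same argument. The bound on $W$ follows from $W=-qn-xK$. Finally, $G$ vanishes at $0$ and at $\infty$ and $G'=-2xn$, so $G\geq0$. This proves \eqref{eq:weights}.

For real $v$ of compact support and $k\in\R$, integration by parts gives
\[
\int\big\{(fv)'^2+\big((x+k)^2-\mu+n\big)(fv)^2\big\}=\int\big\{K(v'^2+k^2v^2)+G(v'+kv)^2\big\}\geq0 .
\]
Optimizing over $v$ and $k$, we obtain $\mu\leq\Theta_0+\max n$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:bounds}}\label{app:bounds}
Let $\bar x:=t-\bar\xi$ and let $h$ solve
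\[
h''=(\bar x^2-1+2\bar mh^2)h,\qquad h(0)=1,\qquad h'(0)=0 .
\]
The function $\tilde f:=f/f(0)$ solves the same problem with $(\bar\xi,1,\bar m)$ replaced by $(\xi,\mu,m)$. We shall prove that $\tilde f\leq h\leq h_+$ on $[0,\frac32]$.

We use the following consequence of Gronwall's lemma.
\begin{itemize}
\item[$(*)$] If $(\sigma_1D')'\geq\sigma_2D$, with continuous $\sigma_1>0$ and $\sigma_2\geq0$, and if $D(t_1)=0\leq D'(t_1)$, then $D,D'\geq0$ for $t\geq t_1$.
\end{itemize}

\emph{Step 1: bounds on $h$.} Set $h_-:=1+\frac12\bar mt^2-0.288\,t^3+\frac1{12}t^4-\frac1{400}t^5$. We claim that on $[0,\frac32]$
\begin{equation}\label{eq:h}
h_-\leq h\leq h_+,\qquad h_-'/h_-\leq h'/h\leq h_+'/h_+ .
\end{equation}
By $(*)$, applied to $\log(h_+/h)$ and $\log(h/h_-)$, it suffices to show that $\pm\mathcal R_\pm\geq0$, where $\mathcal R_\pm:=h_\pm''-(\bar x^2-1+2\bar mh_\pm^2)h_\pm$. With $\gamma_\pm:=\bar x^2-1+2\bar m(1+h_\pm+h_\pm^2)$, one computes
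\[
\mathcal R_+=0.006496+\gamma_+(1-h_+),\qquad\mathcal R_-=-\tfrac1{20}t^3+\gamma_-(1-h_-).
\]
On $[0,\frac32]$ we have $0.74\leq h_+\leq1.0049$, and so $0<\gamma_+<1.28$. Thus $\mathcal R_+\geq0$.

For $\mathcal R_-$, consider $(1-h_-)/t^3=0.288-\frac{\bar m}{2t}-\frac t{12}+\frac{t^2}{400}$. This function is negative on $(0,0.5]$, at most $0.05$ on $(0,0.7]$, and at most $0.089$ on $(0,\frac32]$. In particular $h_-\geq0.699$, so $\gamma_->0$. On $[0.5,0.7]$ we have $\gamma_-<1$. Since $h_-''\geq-0.67$ and $h_-\leq h_+$, the function $\gamma_-$ is convex. Its values at $0.7$ and $\frac32$ are below $0.54$, so $\gamma_-\leq0.54$ in between. In all cases $\mathcal R_-\leq0$, and \eqref{eq:h} follows.

\emph{Step 2: the solution $h$ decays too slowly.} We claim that there is $T\geq\frac32$ such that
\begin{equation}\label{eq:T}
h>0\text{ on }[0,T],\qquad h'\leq0\text{ on }[0.35,T],\qquad h'(T)/h(T)\geq-(T-\bar\xi).
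\end{equation}
We have $h_+'\leq0$ on $[0.35,\frac32]$, so $h'\leq0$ there by \eqref{eq:h}. Set $\bar n:=2\bar mh^2$ and $y:=(-\bar x-h'/h)/\bar n$. Then
\[
y'=-1+4\bar xy+3\bar ny^2 .
\]
Since $h_-(\frac32)=0.71608\ldots$ and $h_-'(\frac32)=-0.50202\ldots$, \eqref{eq:h} gives $y(\frac32)\leq0.251$ and $\bar n(\frac32)\leq0.28$. If $y(\frac32)\leq0$, take $T=\frac32$.

Otherwise, let $Y:=(4\bar x+\frac43)^{-1}$, so that $Y(\frac32)>0.257$. As long as $y>0$, the function $h$ decreases, and hence $\frac43(4\bar x+\frac43)\geq4+3\bar n$. This inequality means that $Y'\geq-1+4\bar xY+3\bar nY^2$. Thus $Y-y$ stays positive and increases, and in particular $h$ stays positive. Since $Y\to0$, the function $y$ vanishes at some finite $T$. This proves \eqref{eq:T}.

By \eqref{eq:h}, $h\geq1$ and $h'\leq0.1$ on $[0,0.35]$, and $h(\frac32)>0.716$. Together with \eqref{eq:T}, this shows that $2h^2>1$ on $[0,\frac32]$. It also shows that $(2h^2-1)/t$ decreases on $(0,T]$ as long as it is positive, and is non-positive afterwards.

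\emph{Step 3: comparison of $\tilde f$ and $h$.} By \eqref{eq:xi},
\begin{equation}\label{eq:nu}
0<1-\mu=\lambda+\bar\xi^2-\xi^2\leq\lambda+2\bar\xi\Delta .
\end{equation}
On $[0,T]$ the function $D:=\log(\tilde f/h)$ satisfies $D(0)=D'(0)=0$ and
\begin{equation}\label{eq:D}
(\tilde fhD')'=\tilde fh\big[B+2m(\tilde f^2-h^2)\big],\qquad B:=2\Delta t-\lambda(2h^2-1).
\end{equation}
Observe that the following situation is impossible: $\Delta\geq0$, $D(t_1)=0\leq D'(t_1)$ for some $t_1$, and $B\geq0$ on $[t_1,T]$. Indeed, $(*)$ would give $D'(T)\geq0$. By \eqref{eq:T}, this implies $f'(T)/f(T)\geq-(T-\xi)$, whereas $q(T)>0$ by Lemma~\ref{lem:cost}.

Suppose that $\lambda\leq0$. Then \eqref{eq:nu} gives $2\Delta\geq|\lambda|/\bar\xi$, and so $B\geq|\lambda|(t/\bar\xi+2h^2-1)\geq0$ on $[0,T]$. This is the excluded situation with $t_1=0$. Hence $\lambda>0$, and $D<0$ for small $t>0$.

Suppose next that $D$ has a first zero $t_1\in(0,\frac32]$. Then $D'(t_1)\geq0$, so \eqref{eq:D} forces $B(t_2)>0$ for some $t_2<t_1$. By the end of Step~2, $\Delta>0$ and $B\geq0$ on $[t_2,T]$. This is again excluded. We conclude that $\tilde f\leq h\leq h_+$ on $[0,\frac32]$.

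\emph{Step 4: the parameters.} Since $\xi<1$, $f$ decreases for $t\geq\frac32$. Thus $\rho\leq1.01$ on $\R^+$. By Lemma~\ref{lem:cost} and \eqref{eq:xi}, $\xi^2\leq\min\{0.6+1.02\,m,\ 1-m\}$, and hence $\xi\leq0.9$. Also $\xi^2>0.59-\bar m>0.58^2$. Since $fe^g$ is decreasing and $\frac32-\xi\geq0.6$, the bound $\rho\leq\omega$ extends to $t\geq\frac32$.

It remains to bound $\Delta$. By \eqref{eq:nu}, $\Delta\geq-0.58\lambda$, so we may assume $\Delta\geq0$. On $[0,\frac32]$ the function $d:=\tilde f-h\leq0$ solves $d''=Vd+Bh$, where
\[
V:=t^2-2\xi t-m+2m(\tilde f^2+\tilde fh+h^2)\leq t^2+1.3 .
\]
The function $\varphi:=(\frac32-t)^3$ satisfies $\varphi''\geq V\varphi$ on $[0,\frac32]$. Therefore
\[
\int_0^{3/2}Bh\varphi=\int_0^{3/2}d\,(\varphi''-V\varphi)\leq0 .
\]
By Step~1, $h\geq1-0.089t^3$ and $(2h^2-1)h\leq1.026$. The averages of $t$ and $t^4$ with weight $\varphi$ are $\frac3{10}$ and $\frac{81}{1120}$. We obtain
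\[
2\Delta\big(\tfrac3{10}-0.089\cdot\tfrac{81}{1120}\big)\leq1.026\,\lambda,
\]
and hence $\Delta\leq1.75\lambda$. Finally, \eqref{eq:nu} gives $1-\mu\leq4.03\lambda$. \qed

\end{document}
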